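\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb G}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bes}{B_p^{Q/p}}
\newcommand{\Sob}{\dot W^{1,Q}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Schatten properties of commutators: an elementary proof]{An elementary proof of the Schatten class characterisation of singular integral commutators on stratified Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a non-degenerate singular integral on a stratified Lie group of homogeneous dimension $Q$. Li, Xiong and Yang characterised the symbols $b$ for which $[M_b,T]$ lies in the Schatten class $\LL_p$, $0<p<\infty$, or in the weak class $\LL_{Q,\infty}$. We give a short, self-contained proof of all parts of this characterisation. The upper and the lower bounds both come from writing the commutator as a bounded operator plus a Hilbert--Schmidt operator. One average over scales then gives both the cut-off at $p=Q$ and the Sobolev regularity at the endpoint. The deepest tool is the Hardy--Littlewood maximal theorem.
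\end{abstract}

\maketitle

\section{Introduction}

The commutator $[M_b,T]$ of a multiplication operator and a singular integral is the basic example of a quantised derivative in the sense of Connes \cite{Connes}. The decay of its singular values measures the smoothness of $b$. On $\RR^n$, $n\ge2$, Janson and Wolff \cite{JW} showed that membership in $\LL_p$ is a Besov condition on $b$ when $p>n$, and forces $b$ to be constant when $p\le n$. Rochberg and Semmes \cite{RS} described membership in $\LL_{n,\infty}$ by the mean oscillations of $b$, using nearly weakly orthonormal (NWO) sequences. Their condition was identified with $b\in\dot W^{1,n}$ in \cite{CST}; see also \cite{Frank}. The Riesz transforms on Heisenberg groups were treated in \cite{FLL,FLMSZ}.

Li, Xiong and Yang \cite{LXY} considered a stratified Lie group $\GG$ of homogeneous dimension $Q\ge4$ and a non-degenerate Calder\'on--Zygmund convolution operator $T$. For $b\in{\rm VMO}(\GG)$ they proved:
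\begin{enumerate}[(a)]
\item for $Q<p<\infty$, the conditions $[M_b,T]\in\LL_p$ and $b\in\Bes$ are equivalent;
\item for $0<p\le Q$, only constant symbols give $[M_b,T]\in\LL_p$;
\item the conditions $[M_b,T]\in\LL_{Q,\infty}$ and $b\in\Sob$ are equivalent, provided that the kernel satisfies derivative estimates up to an order greater than $Q$.
\end{enumerate}
For (c) they expand the kernel and its reciprocal in Alpert bases. Hyt\"onen \cite{H1}, relying on his work with Korte \cite{HK}, extended (a)--(c) to metric spaces and H\"older kernels. More recently \cite{H2} he found a much simpler proof of the upper bound in (c), and showed that (c) requires no regularity of the kernel when $Q>2$.

The simplest route to (a)--(c) that we know of in the literature therefore has three components. The upper bounds use the method of Janson and Wolff, extended to the endpoint in \cite{H2}. That method rests on Russo's Hausdorff--Young theorem for integral operators \cite{Russo}, a weak-type version of it for mixed norms, and interpolation. The lower bounds follow \cite{RS} and pass through an oscillation norm on a system of dyadic cubes. Finally, a separate theorem identifies the weak-type oscillation norm with the Sobolev norm (\cite[Appendix]{LXY}, \cite{HK}).

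In this note each of the three components is replaced by one short direct argument.
\begin{enumerate}[(1)]
\item We cut the kernel of the commutator where the oscillation of $b$ reaches a level $t$. One piece is dominated by $t$ times the maximal function, and the other is square integrable (Proposition \ref{upper}). This gives the upper bounds in (a) and (c).
\item We cut the Schmidt expansion of the commutator at the level $t$ and apply Chebyshev's inequality. This bounds the mean oscillation of $b$ by the singular values (Proposition \ref{lower}).
\item We average the resulting inequality over the scales $\eps<r<1$ (Proposition \ref{gradient}). This gives (b) and the lower bound in (c) together.
\end{enumerate}
No dyadic cubes, bases, NWO sequences, Taylor expansions or interpolation theorems are needed, nor the inequalities of Russo or Cwikel. We use without proof only the basic geometry of $\GG$, the maximal and differentiation theorems, and elementary facts about singular values. What we claim as new is the proof, not the theorems.

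Several of the ideas are borrowed. Splitting an operator into a bounded and a Hilbert--Schmidt part is Cwikel's method \cite{Cwikel}; see also \cite{HKRV}. Cutting a kernel at a radius that depends on the point, and bounding the inner part by the maximal function, is Hedberg's \cite{Hedberg}. The function $\omega$ of Section \ref{sec-a} is a local fractional sharp maximal function, and Lemma \ref{pointwise} is its standard property \cite{DS,HKi}. On $\RR^n$, Frank \cite{Frank2} has combined a pointwise inequality of this kind with Schur multipliers and Cwikel's inequality to estimate commutators. The median argument in Proposition \ref{lower} comes from \cite{LOR} and is also used in \cite{FLL,LXY}. The rest of that proof is a Marcinkiewicz-type argument; compare \cite{H2}. Finding good scales by averaging a weak-type bound is an idea that we know from Bonk and Saksman \cite{BS}.

\subsection{Stratified Lie groups}

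\subsubsection{Basic structures}
We refer to \cite{BLU,FS} for the following facts. Let $\GG$ be a stratified Lie group with identity $o$, dilations $\delta_r$ and homogeneous dimension $Q$. \emph{We assume throughout that $Q>2$.} This includes every non-abelian $\GG$. The Haar measure $dx$ is invariant under left and right translations and under inversion. Let $\nabla=(X_1,\dots,X_{n_1})$, where the left-invariant vector fields $X_j$ form a basis of the first layer.

Let $d$ be the Carnot--Carath\'eodory distance, that is, the infimum of the lengths of horizontal curves joining two points. It is a left-invariant metric, homogeneous of degree one. If $\rho$ is a homogeneous norm, then for some $L\ge1$
\[
L^{-1}d(x,y)\le\rho(y^{-1}x)\le L\,d(x,y).
\]
Balls $B(x,r)$ are taken with respect to $d$, and $|B(x,r)|=|B(o,1)|\,r^Q$. We write $f_B=\fint_Bf$ for the average of $f$ over $B$. The maximal operator $\MM f(x)=\sup_{r>0}\fint_{B(x,r)}|f|$ is bounded on $L^p(\GG)$ for $p>1$. If $f\in L^1_\loc(\GG)$, then $f_{B(x,r)}\to f(x)$ as $r\to0$ for almost every $x$.

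On $\GG\times(0,\infty)$ we use the measure
\[
d\nu(x,r)=\frac{dx\,dr}{r^{Q+1}}.
\]
By the formula for the volume of balls, every measurable $\Phi\ge0$ satisfies
\begin{equation}\label{polar}
\iint_{\GG\times\GG}\frac{\Phi(x,d(x,y))}{d(x,y)^{2Q}}\,dy\,dx=Q\,|B(o,1)|\int\Phi\,d\nu .
\end{equation}

\subsubsection{Besov and Sobolev spaces}
For $Q<p<\infty$, the space $\Bes$ is defined by the seminorm
\begin{equation}\label{besov}
\|b\|_{\Bes}^p=\int_\GG\frac{\|b(\cdot\,w)-b\|_p^p}{\rho(w)^{2Q}}\,dw
\simeq\iint_{\GG\times\GG}\frac{|b(x)-b(y)|^p}{d(x,y)^{2Q}}\,dy\,dx .
\end{equation}
This is the seminorm used in the proofs of \cite{LXY}; see Remark \ref{side} about the side on which $w$ acts. The space $\Sob$ consists of the locally integrable $b$ whose distributional derivatives $X_jb$ belong to $L^Q(\GG)$. Its seminorm is $\|\nabla b\|_Q$.

\subsubsection{Singular integrals}
Let $K$ be a real measurable kernel with
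\begin{equation}\label{size}
|K(x,y)|\lesssim d(x,y)^{-Q},\qquad x\ne y .
\end{equation}
We call $K$ \emph{non-degenerate} if there is $\Lambda>1$ with the following property. For every ball $B$ of radius $r$ there is a ball $\tilde B$ of radius $r$ such that $K$ has constant sign on $B\times\tilde B$ and
\begin{equation}\label{nondeg}
r\le d(x,y)\le\Lambda r,\qquad |K(x,y)|\gtrsim r^{-Q}\qquad\text{for }(x,y)\in B\times\tilde B .
\end{equation}
The non-degeneracy condition of \cite{LXY} is stated for $\rho$-balls and implies this one: apply it with radius $2Lr$ and take the concentric $d$-balls of radius $r$.

A \emph{singular integral} with kernel $K$ is a bounded operator $T$ on $L^2(\GG)$ of the form
\[
Tf(x)=a(x)f(x)+\lim_{i\to\infty}\int_{\rho(y^{-1}x)>\eps_i}K(x,y)f(y)\,dy ,
\]
where $a\in L^\infty(\GG)$, $\eps_i\to0$, and the limit is weak in $L^2(\GG)$. Every Calder\'on--Zygmund operator has this form \cite[Chapter I, \S7]{Stein}. Let $b\in L^2_\loc(\GG)$ be complex-valued, and let $M_bf=bf$. For bounded, compactly supported $f$ and $g$ we have
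\begin{equation}\label{form}
\begin{split}
\langle[M_b,T]f,g\rangle&:=\langle Tf,\bar bg\rangle-\langle T(bf),g\rangle\\
&\phantom{:}=\lim_{i\to\infty}\iint_{\rho(y^{-1}x)>\eps_i}(b(x)-b(y))K(x,y)f(y)\overline{g(x)}\,dy\,dx .
\end{split}
\end{equation}
This formula is all that we use about $T$. We say that $[M_b,T]$ belongs to a class of operators if the form \eqref{form} is represented by an operator in that class.

\subsection{Schatten classes}
For a compact operator $A$ on $L^2(\GG)$, let $s_0(A)\ge s_1(A)\ge\cdots$ be its singular values and let $N(t,A)=\#\{k:s_k(A)>t\}$. The classes $\LL_p$ and $\LL_{p,\infty}$ are defined by
\begin{equation}\label{norms}
\begin{split}
\|A\|_{\LL_p}^p&=\sum_ks_k(A)^p=p\int_0^\infty t^{p-1}N(t,A)\,dt,\\
\|A\|_{\LL_{p,\infty}}^p&=\sup_k\,(k+1)s_k(A)^p=\sup_{t>0}t^pN(t,A).
\end{split}
\end{equation}
The $\LL_2$ norm of an integral operator is the $L^2$ norm of its kernel. If $A=A_0+A_1$ with $A_1\in\LL_2$, then $s_k(A)\le\|A_0\|+s_k(A_1)$. Hence
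\begin{equation}\label{count}
N(\|A_0\|+t,A)\le N(t,A_1)\le t^{-2}\|A_1\|_{\LL_2}^2 .
\end{equation}

\subsection{Main results}
In both theorems, $T$ is a singular integral whose kernel satisfies \eqref{size} and is non-degenerate, and $b\in L^2_\loc(\GG)$.

\begin{theorem}\label{mt}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $Q<p<\infty$. Then $[M_b,T]\in\LL_p$ if and only if $b\in\Bes$, and
\[
\|[M_b,T]\|_{\LL_p}\simeq\|b\|_{\Bes}.
\]
\item Let $0<p\le Q$. Then $[M_b,T]\in\LL_p$ if and only if $b$ is constant.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{endpoint}
We have $[M_b,T]\in\LL_{Q,\infty}$ if and only if $b\in\Sob$, and
\[
\|[M_b,T]\|_{\LL_{Q,\infty}}\simeq\|\nabla b\|_Q .
\]
\end{theorem}

Since ${\rm VMO}(\GG)\subset L^2_\loc(\GG)$, these statements contain Theorems 1.1 and 1.2 of \cite{LXY}. The kernel need not be continuous or of convolution type. The Riesz transforms of $\GG$ are Calder\'on--Zygmund operators with non-degenerate kernels \cite{DLLW}, so we also recover the following case.

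\begin{corollary}
Theorems \ref{mt} and \ref{endpoint} hold for $T=X_j\Delta^{-1/2}$, $1\le j\le n_1$, where $\Delta=-\sum_iX_i^2$.
\end{corollary}

Section \ref{sec-a} contains the two splitting arguments and the proof of Theorem \ref{mt}(a). Section \ref{sec-b} contains the average over scales and the proof of Theorem \ref{mt}(b). Theorem \ref{endpoint} is deduced in Section \ref{sec-end}. The Appendix recalls the proof of the Poincar\'e inequality.

The constants implied by $\lesssim$ and $\simeq$ may depend on $\GG$, $K$, $p$ and the parameter $\alpha$ below, but never on $b$, $t$ or $\eps$. From now on $A=[M_b,T]$, and $s_k=s_k(A)$ when $A$ is compact.

\section{Proof of Theorem \ref{mt}(a)}\label{sec-a}

For $B=B(x,r)$ let
\[
m(x,r)=m(B)=\fint_B|b-b_B| .
\]
If a ball $B'\subset B$ has at least half the radius of $B$, then
\begin{equation}\label{nested}
|b_{B'}-b_B|+m(B')\le3\fint_{B'}|b-b_B|\lesssim m(B).
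\end{equation}
For a parameter $0<\alpha\le1$, define
\[
\omega(x,r)=\sup_{0<s\le2r}\Big(\frac rs\Big)^\alpha m(x,s)\in[0,\infty].
\]
This function is lower semicontinuous, and by its definition
\begin{equation}\label{monotone}
\omega(x,r)\le(r/R)^\alpha\,\omega(x,R)\qquad\text{for }0<r\le R .
\end{equation}

\begin{lemma}\label{pointwise}
For almost all $x,y\in\GG$, with $r=d(x,y)$,
\[
|b(x)-b(y)|\lesssim\omega(x,r)+\omega(y,r).
\]
\end{lemma}

\begin{proof}
By the differentiation theorem and \eqref{nested},
\[
|b(x)-b_{B(x,r)}|\lesssim\sum_{j\ge0}m(x,2^{-j}r)\le\sum_{j\ge0}2^{-j\alpha}\omega(x,r)\lesssim\omega(x,r),
\]
and the same holds at $y$. Both $B(x,r)$ and $B(y,r)$ lie in $B(x,2r)$. So \eqref{nested} also gives $|b_{B(x,r)}-b_{B(y,r)}|\lesssim m(x,2r)\lesssim\omega(x,r)$.
\end{proof}

\begin{lemma}\label{equiv}
If $Q<p<\infty$ and $\alpha<Q/p$, then $\|b\|_{\Bes}\simeq\|\omega\|_{L^p(\nu)}\simeq\|m\|_{L^p(\nu)}$.
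\end{lemma}

\begin{proof}
Lemma \ref{pointwise} and \eqref{polar} give $\|b\|_{\Bes}\lesssim\|\omega\|_{L^p(\nu)}$. Next, \eqref{nested} gives $\omega(x,r)^p\lesssim\sum_{j\ge0}2^{j\alpha p}m(x,2^{1-j}r)^p$. Integrating and rescaling $r$ in each term, we get
\[
\int\omega^p\,d\nu\lesssim\sum_{j\ge0}2^{j(\alpha p-Q)}\int m^p\,d\nu\lesssim\int m^p\,d\nu .
\]
Finally, $m(x,r)^p\le2^p\fint_{B(x,r)}|b(x)-b(y)|^p\,dy$, so
\[
\int m^p\,d\nu\lesssim\iint|b(x)-b(y)|^p\int_{d(x,y)}^\infty\frac{dr}{r^{2Q+1}}\,dy\,dx\simeq\|b\|_{\Bes}^p .\qedhere
\]
\end{proof}

\subsection{Upper bound}
This step uses only the size condition \eqref{size}.

\begin{proposition}\label{upper}
Suppose that $I(t):=\int_{\{\omega>t\}}\omega^2\,d\nu$ is finite for every $t>0$. Then $A$ is compact and, with a constant $C$ independent of $b$,
\[
N(Ct,A)\lesssim t^{-2}I(t),\qquad t>0 .
\]
\end{proposition}

\begin{proof}
Fix $t>0$ and write $r=d(x,y)$. Put
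\[
h_0(x,y)=\frac{\omega(x,r)}{r^Q}1_{\{\omega(x,r)\le t\}},\qquad
h_1(x,y)=\frac{\omega(x,r)}{r^Q}1_{\{\omega(x,r)>t\}} .
\]
Split $(b(x)-b(y))K(x,y)=G_0(x,y)+G_1(x,y)$, where $G_0$ is the restriction to the set on which $\max\{\omega(x,r),\omega(y,r)\}\le t$. By \eqref{size} and Lemma \ref{pointwise},
\[
|G_i(x,y)|\lesssim h_i(x,y)+h_i(y,x)\quad\text{almost everywhere},\qquad i=0,1 .
\]
By \eqref{polar}, $G_1$ is the kernel of an operator $A_1$ with $\|A_1\|_{\LL_2}^2\lesssim I(t)$.

To treat $G_0$, fix $x$ and let $R$ be any radius with $\omega(x,R)\le t$. Using \eqref{monotone} on the annuli $2^{-j-1}R\le d(x,y)<2^{-j}R$, we obtain
\[
\int_{B(x,R)}h_0(x,y)|f(y)|\,dy\lesssim t\sum_{j\ge0}2^{-j\alpha}\fint_{B(x,2^{-j}R)}|f|\lesssim t\,\MM f(x).
\]
The function $h_0(x,\cdot)$ vanishes almost everywhere outside the union of these concentric balls. By monotone convergence, $\int_\GG h_0(x,y)|f(y)|\,dy\lesssim t\,\MM f(x)$. Hence
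\[
\iint|G_0(x,y)f(y)g(x)|\,dy\,dx\lesssim t\int\big(|g|\,\MM f+|f|\,\MM g\big)\lesssim t\,\|f\|_2\|g\|_2 ,
\]
and $G_0$ is the kernel of an operator $A_0$ with $\|A_0\|\lesssim t$.

These bounds show that the integral in \eqref{form} converges absolutely without truncation. Thus $A=A_0+A_1$. Since $t$ can be arbitrarily small, $A$ is compact. The estimate now follows from \eqref{count}.
\end{proof}

\subsection{Lower bound}
We now split the operator instead of its kernel.

\begin{proposition}\label{lower}
Suppose that $A$ is compact, and let $2<p<\infty$. Then, with a constant $C$ independent of $b$,
\[
\int\big(m^p-(C\eps)^p\big)_+\,d\nu\lesssim\sum_{s_k>\eps}s_k^p,\qquad\eps\ge0 .
\]
\end{proposition}

\begin{proof}
Let $B=B(x,r)$ and take $\tilde B$ as in \eqref{nondeg}. Choose $c\in\mathbb C$ whose real and imaginary parts are medians of $\operatorname{Re}b$ and $\operatorname{Im}b$ on $\tilde B$. One of the four functions $\pm\operatorname{Re}(b-c)$, $\pm\operatorname{Im}(b-c)$, which we call $\beta$, satisfies $\int_B|b-c|\le4\int_B\beta_+$. Let
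\[
E=\{u\in B:\beta(u)>0\},\qquad F=\{v\in\tilde B:\beta(v)\le0\}.
\]
Then $|F|\ge|B|/2$, and \eqref{nondeg} gives
\begin{equation}\label{median}
|B|\,m(x,r)\le8\int_E\beta\lesssim\int_E\int_F(\beta(u)-\beta(v))|K(u,v)|\,dv\,du\le|\langle A1_F,1_E\rangle| .
\end{equation}
For the last step, recall that $K$ has constant sign on $E\times F$. By \eqref{form}, the double integral is therefore, up to sign, the real or imaginary part of $\langle A1_F,1_E\rangle$.

Fix $t>0$. Let $A_1$ be the part of the Schmidt expansion of $A$ with $s_k>t$, and let $G$ be its kernel. Then $\|A-A_1\|\le t$ and $\|G\|_2^2=\sum_{s_k>t}s_k^2$. Define $W\ge0$ by
\[
W(x,r)^2=\int_{B(x,r)}\int_{r\le d(u,v)\le\Lambda r}|G(u,v)|^2\,dv\,du .
\]
The domain of integration contains $E\times F$. By the Cauchy--Schwarz inequality, $|\langle A1_F,1_E\rangle|\le|B|\,(t+W(x,r))$. So \eqref{median} gives $m\le\frac C2(t+W)$ everywhere, for a suitable $C$. By Fubini's theorem,
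\[
\int W^2\,d\nu=\iint|G(u,v)|^2\int_{d(u,v)/\Lambda}^{d(u,v)}\frac{|B(u,r)|}{r^{Q+1}}\,dr\,dv\,du=|B(o,1)|\,(\log\Lambda)\,\|G\|_2^2 .
\]
Chebyshev's inequality now yields
\[
\nu\{m>Ct\}\le\nu\{W>t\}\lesssim t^{-2}\sum_{s_k>t}s_k^2 .
\]
Multiply by $pt^{p-1}$ and integrate over $t>\eps$. The left side becomes $C^{-p}\int(m^p-(C\eps)^p)_+\,d\nu$. The right side is at most $\frac p{p-2}\sum_{s_k>\eps}s_k^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}(a)]
Take $\alpha=Q/(2p)$. If $b\in\Bes$, then $I(t)\le t^{2-p}\int\omega^p\,d\nu<\infty$ by Lemma \ref{equiv}. Proposition \ref{upper} and \eqref{norms} give
\[
\|A\|_{\LL_p}^p\lesssim\int_0^\infty t^{p-3}I(t)\,dt=\frac1{p-2}\int\omega^p\,d\nu\simeq\|b\|_{\Bes}^p .
\]
Conversely, let $A\in\LL_p$. Lemma \ref{equiv} and Proposition \ref{lower} with $\eps=0$ give $\|b\|_{\Bes}\simeq\|m\|_{L^p(\nu)}\lesssim\|A\|_{\LL_p}$.
\end{proof}

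\begin{remark}\label{side}
The definition of $\Bes$ displayed in \cite{LXY} has $b(w^{-1}\,\cdot)$ in place of $b(\cdot\,w)$, while the proofs there use \eqref{besov}. On a non-abelian group the theorem must be read with \eqref{besov}. To see this, take $0\ne b\in C_c^\infty(\GG)$ and $g=\exp(sX)$ with $X$ not central. For a convolution operator $T$, the Schatten norms of the commutator with symbol $b(g\,\cdot)$ do not depend on $s$. With left differences, however, the $p$-th power of the seminorm of $b(g\,\cdot)$ is $\int\|b(gw^{-1}g^{-1}\,\cdot)-b\|_p^p\,\rho(w)^{-2Q}\,dw$. This tends to infinity with $s$ by Fatou's lemma, because $gw^{-1}g^{-1}\to\infty$ for almost every $w$.
\end{remark}

\section{Proof of Theorem \ref{mt}(b)}\label{sec-b}

The next estimate will also give the necessity in Theorem \ref{endpoint}.

\begin{proposition}\label{gradient}
Suppose that $A$ is compact and that
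\[
D:=\liminf_{\eps\to0}\frac1{\log(1/\eps)}\sum_{s_k>\eps}s_k^Q<\infty .
\]
Then $b\in\Sob$ and $\|\nabla b\|_Q^Q\lesssim D$.
\end{proposition}

\begin{proof}
Fix $\varphi\in C_c^\infty(B(o,1))$ with $\int\varphi=1$, and let
\[
b_r(x)=r^{-Q}\int_\GG b(y)\,\varphi\big(\delta_{1/r}(y^{-1}x)\big)\,dy .
\]
Then $b_r$ is smooth and $b_r\to b$ in $L^1_\loc(\GG)$ as $r\to0$. Subtracting a constant from $b$ does not change $\nabla b_r$. So for every $c\in\mathbb C$,
\[
X_jb_r(x)=r^{-Q-1}\int_{B(x,r)}(b(y)-c)\,(X_j\varphi)\big(\delta_{1/r}(y^{-1}x)\big)\,dy .
\]
The choice $c=b_{B(x,r)}$ gives $|\nabla b_r(x)|\lesssim m(x,r)/r$.

Let $\Omega\subset\GG$ be bounded and open, and let $0<\eps<1$. Note that $\eps^Q\nu(\Omega\times(\eps,1))\le|\Omega|$. Proposition \ref{lower} with $p=Q$ therefore gives
\[
\int_\eps^1\|\nabla b_r\|_{L^Q(\Omega)}^Q\frac{dr}r\lesssim\int_{\Omega\times(\eps,1)}m^Q\,d\nu\lesssim|\Omega|+\sum_{s_k>\eps}s_k^Q ,
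\]
with constants independent of $\Omega$. Divide by $\log(1/\eps)=\int_\eps^1dr/r$ and let $\eps\to0$. We obtain
\[
\liminf_{r\to0}\|\nabla b_r\|_{L^Q(\Omega)}^Q\lesssim D .
\]
Hence, for $\psi\in C_c^\infty(\Omega)$ and $Q'=Q/(Q-1)$,
\[
\Big|\int b\,X_j\psi\Big|=\lim_{r\to0}\Big|\int(X_jb_r)\,\psi\Big|\lesssim D^{1/Q}\|\psi\|_{Q'} .
\]
Since $\Omega$ is arbitrary, duality shows that $X_jb\in L^Q(\GG)$ and $\|X_jb\|_Q\lesssim D^{1/Q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}(b)]
If $A\in\LL_p$ with $p\le Q$, then $\sum_ks_k^Q<\infty$, so $D=0$. Thus $\nabla b=0$, and $b$ is constant by Lemma \ref{poincare}. Conversely, $A=0$ when $b$ is constant.
\end{proof}

\section{Proof of Theorem \ref{endpoint}}\label{sec-end}

\subsection{Proof of sufficiency}
Let $b\in\Sob$ and take $\alpha=1$. The Poincar\'e inequality (Lemma \ref{poincare}) gives $m(x,s)\lesssim s\,\MM(|\nabla b|)(x)$. Hence $\omega(x,r)\le r\,g(x)$, where $g$ is a constant multiple of $\MM(|\nabla b|)$. By the maximal theorem, $\|g\|_Q\lesssim\|\nabla b\|_Q$. Since $Q>2$,
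\[
I(t)\le\int_{\{g>0\}}g(x)^2\int_{t/g(x)}^\infty r^{1-Q}\,dr\,dx=\frac{t^{2-Q}}{Q-2}\,\|g\|_Q^Q .
\]
By Proposition \ref{upper}, $A$ is compact and $N(Ct,A)\lesssim t^{-Q}\|\nabla b\|_Q^Q$ for all $t>0$. By \eqref{norms}, this means that $\|A\|_{\LL_{Q,\infty}}\lesssim\|\nabla b\|_Q$. \qed

\subsection{Proof of necessity}
Let $\lambda=\|A\|_{\LL_{Q,\infty}}<\infty$. Then $s_k^Q\le\lambda^Q/(k+1)$, so
\[
\sum_{s_k>\eps}s_k^Q\le\lambda^Q\sum_{1\le n\le(\lambda/\eps)^Q}\frac1n=Q\lambda^Q\log(1/\eps)+O(1)\qquad\text{as }\eps\to0 .
\]
Thus $D\le Q\lambda^Q$. Proposition \ref{gradient} shows that $b\in\Sob$ and $\|\nabla b\|_Q\lesssim\|A\|_{\LL_{Q,\infty}}$. \qed

\section{Appendix: the Poincar\'e inequality}

The following inequality and its proof are classical; see \cite[Section 11]{HKo}.

\begin{lemma}\label{poincare}
If $b$ and $\nabla b$ are locally integrable, then $m(x,r)\lesssim r\fint_{B(x,3r)}|\nabla b|$.
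\end{lemma}

\begin{proof}
Convolution with a mollifier on the left commutes with each $X_j$, so we may assume that $b$ is smooth. Let $B=B(x,r)$ and $w\in B(o,2r)$. Join $o$ to $w$ by a horizontal curve $\gamma:[0,2r]\to\GG$ of speed at most one. For $y\in B$, the curve $y\gamma$ is horizontal, has the same speed, and stays in $B(x,3r)$. By the right invariance of the measure,
\[
\int_B|b(yw)-b(y)|\,dy\le\int_0^{2r}\int_B|\nabla b|(y\gamma(s))\,dy\,ds\le2r\int_{B(x,3r)}|\nabla b| .
\]
It remains to note that $m(x,r)\le|B|^{-2}\int_{B(o,2r)}\int_B|b(yw)-b(y)|\,dy\,dw$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLU} A. Bonfiglioli, E. Lanconelli and F. Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, 2007.

\bibitem{BS} M. Bonk and E. Saksman, Sobolev spaces and hyperbolic fillings, \emph{J. Reine Angew. Math.} 737 (2018), 161--187.

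\bibitem{Connes} A. Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem{CST} A. Connes, D. Sullivan and N. Teleman, Quasiconformal mappings, operators on Hilbert space, and local formulae for characteristic classes, \emph{Topology} 33 (1994), 663--681.

\bibitem{Cwikel} M. Cwikel, Weak type estimates for singular values and the number of bound states of Schr\"odinger operators, \emph{Ann. of Math.} 106 (1977), 93--100.

\bibitem{DS} R. A. DeVore and R. C. Sharpley, Maximal functions measuring smoothness, \emph{Mem. Amer. Math. Soc.} 47 (1984), no. 293.

\bibitem{DLLW} X. T. Duong, H.-Q. Li, J. Li and B. D. Wick, Lower bound of Riesz transform kernels and commutator theorems on stratified nilpotent Lie groups, \emph{J. Math. Pures Appl.} 124 (2019), 273--299.

\bibitem{FLL} Z. Fan, M. Lacey and J. Li, Schatten classes and commutators of Riesz transform on Heisenberg group and applications, \emph{J. Fourier Anal. Appl.} 29 (2023).

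\bibitem{FLMSZ} Z. Fan, J. Li, E. McDonald, F. Sukochev and D. Zanin, Endpoint weak Schatten class estimates and trace formula for commutators of Riesz transforms with multipliers on Heisenberg groups, \emph{J. Funct. Anal.} 286 (2024).

\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.

\bibitem{Frank} R. L. Frank, A characterization of $\dot W^{1,p}(\RR^d)$, \emph{Pure Appl. Funct. Anal.} 9 (2024), 53--68.

\bibitem{Frank2} R. L. Frank, Cwikel and Kato--Seiler--Simon estimates for commutators, arXiv:2611.24583.

\bibitem{HKi} P. Haj{\l}asz and J. Kinnunen, H\"older quasicontinuity of Sobolev functions on metric spaces, \emph{Rev. Mat. Iberoam.} 14 (1998), 601--622.

\bibitem{HKo} P. Haj{\l}asz and P. Koskela, Sobolev met Poincar\'e, \emph{Mem. Amer. Math. Soc.} 145 (2000), no. 688.

\bibitem{Hedberg} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

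\bibitem{HKRV} D. Hundertmark, P. Kunstmann, T. Ried and S. Vugalter, Cwikel's bound reloaded, \emph{Invent. Math.} 231 (2023), 111--167.

\bibitem{H1} T. Hyt\"onen, Schatten properties of commutators on metric spaces, arXiv:2411.02613.

\bibitem{H2} T. Hyt\"onen, Rough spectral asymptotics for commutators of general singular integrals, arXiv:2609.30961.

\bibitem{HK} T. Hyt\"onen and R. Korte, Characterisations of Sobolev spaces and constant functions over metric spaces, arXiv:2508.07801.

\bibitem{JW} S. Janson and T. H. Wolff, Schatten classes and commutators of singular integral operators, \emph{Ark. Mat.} 20 (1982), 301--310.

\bibitem{LOR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'{\i}os, Commutators of singular integrals revisited, \emph{Bull. Lond. Math. Soc.} 51 (2019), 107--119.

\bibitem{LXY} J. Li, X. Xiong and F. Yang, Schatten properties of Calder\'on--Zygmund singular integral commutator on stratified Lie groups, arXiv:2403.11042.

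\bibitem{RS} R. Rochberg and S. Semmes, Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators, \emph{J. Funct. Anal.} 86 (1989), 237--306.

\bibitem{Russo} B. Russo, On the Hausdorff--Young theorem for integral operators, \emph{Pacific J. Math.} 68 (1977), 241--253.

\bibitem{Stein} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
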